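\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\me}{\widetilde{\alpha}}
\newcommand{\set}[1]{\left\{ #1 \right\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{examp}[theorem]{Example}

\begin{document}

\title[Singularities, covering radii and regularity]%
{Singularities, covering radii and Castelnuovo--Mumford regularity}
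\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the projective toric set parameterized, over a field with $q$ elements, by monomials whose exponents have as convex hull a polytope, $P$, of dimension $d$. As $q$ grows, the Castelnuovo--Mumford regularity of its vanishing ideal is governed by the covering radius, $\rho(P)$. We show that $\rho(P)$ is at most the minimal exponent of any isolated singular point, in the complex torus, of any Laurent polynomial supported in $P$. We also show that $k\geq 2$ collinear interior lattice points of $P$ produce a singularity of type $A_j$, with $j\geq k$. This gives the sharp bound
$$
\rho(P)\leq \frac{d-1}{2}+\frac{1}{k+1}.
$$
Codenotti, Santos and Schymura conjectured this bound for all lattice polytopes with $k$ interior lattice points, and proved it for polygons. We prove it, in every dimension, when $k=2$, when the $k\geq 2$ points are collinear, and when $k>2\cdot 3^d$. In each dimension, only finitely many polytopes with $k\geq 2$ remain. We disprove the conjectured description of the case of equality.
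\end{abstract}
\maketitle

\section{Introduction}
The vanishing ideals of toric sets over finite fields, introduced by Renter\'ia, Simis and Villarreal in \cite{ReSiVi11}, link commutative algebra, combinatorics and coding theory. Their Castelnuovo--Mumford regularity marks the degree at which the associated evaluation codes become trivial. It has been computed for several families of sets parameterized by the edges of a graph --- see the survey \cite{NeVP21}. For the field with three elements, Neves, Vaz Pinto and Villarreal showed in \cite{NeVPVi20} that the regularity of the ideal of a bipartite graph, $G$, is its maximum vertex join number, $\mu(G)$, and Neves extended this to all graphs by means of parity joins \cite{Ne23}. The number $\mu(G)$ is the covering radius of the cycle code of $G$ \cite{SoZa93}. By a theorem of Frank \cite{Fr93}, for a $2$-connected graph it is $(|V_G|-1)/2$ plus a correction, which is half the least number of even ears in an ear decomposition. Much less is known for parameterizations by arbitrary monomials. For $s$ monomials and a field with $q$ elements, the regularity of the quotient ring is at most $(q-2)(s-1)$, its value for the projective torus \cite{SaVPVi11}.
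\smallskip

In this article we bound the regularity for arbitrary monomials, with singularities of complex hypersurfaces in the role of ear decompositions. Let $K$ be a field with $q$ elements and let $A=\set{v_1,\dots,v_s}\subseteq \ZZ^n$, with $s\geq 2$.

\begin{definition}\label{def: the ideals}
Let $X_A\subseteq \PP^{s-1}$ be the image of $(K^*)^n$ by $x\mapsto [x^{v_1}:\cdots:x^{v_s}]$, and let $I(X_A)\subseteq S=K[t_1,\dots,t_s]$ be its vanishing ideal.
\end{definition}

\noindent
We regard $P=\conv(A)$ as a lattice polytope for the lattice, $L$, generated by the differences $v_i-v_j$. Choosing a basis, $L=\ZZ^d$. The covering radius of the cycle code is now replaced by a classical invariant of the geometry of numbers.

\begin{definition}{\cite{KaLo88}}\label{def: covering radius}
The \emph{covering radius} of a $d$-dimensional polytope $P\subseteq \RR^d$ is $\rho(P)=\min\set{\lambda\geq 0 : \lambda P+\ZZ^d=\RR^d}$.
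\end{definition}

\noindent
By Proposition~\ref{prop: regularity and covering radius}, the regularity is at most $(q-1)\rho(P)$ plus a constant independent of $q$, and this estimate is exact, up to the constant, when $\ZZ^n/L$ is torsion-free. Our first main result, Theorem~\ref{thm: covering radius and minimal exponent}, states that if $f$ is a complex Laurent polynomial supported in $P$ and $y\in(\CC^*)^d$ is an isolated singular point of $f=0$, then
\begin{equation}\label{eq: first bound}
\rho(P)\leq \me_y(f),
\end{equation}
where $\me_y(f)$ is the minimal exponent of the singularity. The coefficients of $f$ may be chosen freely, and every singularity one can produce bounds the regularity over all finite fields at once.
\smallskip

We apply \eqref{eq: first bound} to a conjecture of Codenotti, Santos and Schymura. Continuing the work of Gonz\'alez Merino and Schymura \cite{GMSc17}, they conjectured in \cite[Conjecture~D]{CoSaSc22} that a lattice $d$-polytope with $k\geq 1$ interior lattice points satisfies
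\begin{equation}\label{eq: conjecture}
\rho(P)\leq \frac{d-1}{2}+\frac{1}{k+1},
\end{equation}
and they described the polytopes for which equality should hold. We will be concerned with $k\geq 2$. They proved the conjecture for $d=2$ and, to our knowledge, for $k\geq 2$ it has been open in every higher dimension. See \cite{Kr26} for recent bounds on related invariants. Our starting point is that the right-hand side of \eqref{eq: conjecture} is the minimal exponent of the singularity $A_k$ in $d$ variables. By Theorems~\ref{thm: collinear} and \ref{thm: many points}, proved in this article, \eqref{eq: conjecture} holds, in every dimension, in each of the following cases:
\begin{enumerate}
\item $k=2$;
\item $k\geq 2$ and the interior lattice points are collinear;
\item $k>2\cdot 3^r$, where $r\leq d$ is the dimension of their affine span.
\end{enumerate}
In particular, in each dimension, \eqref{eq: conjecture} holds for all but finitely many polytopes with $k\geq 2$, up to unimodular equivalence. We do not prove the whole conjecture. If the interior points are not collinear and $3\leq k\leq 2\cdot 3^r$, we only obtain \eqref{eq: conjecture} with $k$ replaced by the largest number of collinear interior lattice points, which is at least $2$. The conjectured description of the case of equality is false for every $k\geq 2$ (see Example~\ref{examp: equality}).
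\smallskip

The motivation for \eqref{eq: first bound} is the principle, going back to Severi, that the singular points of a hypersurface impose independent conditions on forms of large enough degree. We use it in the form given by the Hodge ideals of Musta\c{t}\u{a} and Popa \cite{MuPo19}, which was extended to toric varieties by Dutta \cite{Du20}. The semicontinuity theorems for the spectrum of Varchenko \cite{Va83} and of N\'emethi and Sabbah \cite{NeSa99} are close relatives. The new step is to apply this principle to $f(z_1^m,\dots,z_d^m)$, which is singular along a coset of the $m$-torsion of the torus. For $m=q-1$, this coset is a complex counterpart of $X_A$.
\smallskip

There are three further sections. In Section~\ref{sec: the ideals} we compare the regularity with the covering radius (Proposition~\ref{prop: regularity and covering radius}). In Section~\ref{sec: singularities} we deduce from Saito's vanishing theorem a statement that is uniform in the divisor (Proposition~\ref{prop: uniform vanishing}), and use it to prove \eqref{eq: first bound} and the resulting bound on the regularity (Corollary~\ref{cor: regularity bound}). In Section~\ref{sec: interior points} we construct singularities from collinear interior points (Theorem~\ref{thm: existence}) and then derive the results on \eqref{eq: conjecture}.

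\section{The ideals}\label{sec: the ideals}

\subsection{Assumptions and notation}
A lattice $d$-polytope is a $d$-dimensional polytope in $\RR^d$ with vertices in $\ZZ^d$, where $d\geq 1$. We write $\TT=(\CC^*)^d$, with coordinates $z_1,\dots,z_d$. A Laurent polynomial $f=\sum_v b_vz^v$, with complex coefficients, is \emph{supported in $P$} if $b_v=0$ for all $v\notin P$. An \emph{isolated singular point} of $f$ is a point $y\in \TT$ with $f(y)=0$ which is an isolated critical point of $f$. If $P\subseteq \RR^d$ and $Q\subseteq \RR^e$ both contain the origin, their \emph{direct sum} is
$$
P\oplus Q=\conv\bigl((P\times \set{0})\cup(\set{0}\times Q)\bigr)\subseteq \RR^{d+e}.
$$

\subsection{The covering radius}
The covering radius is invariant under translations and under $\mathrm{GL}_d(\ZZ)$, and $\rho([0,a])=1/a$. We will use two standard properties.

\begin{prop}[{\cite[Lemma~2.1 and Corollary~2.2]{CoSaSc22}}]\label{prop: known properties}
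Let $P$ be a lattice $d$-polytope.
\begin{enumerate}
\item If $P$ and a lattice polytope $Q$ contain the origin, $\rho(P\oplus Q)=\rho(P)+\rho(Q)$.
\item Assume that $d\geq 2$ and that $P$ contains a segment $[v,v+aw]$, with $v,w\in\ZZ^d$, $w$ primitive and $a>0$. If $\pi$ is the projection along $w$, then, for the lattice $\pi(\ZZ^d)$, we have $\rho(P)\leq 1/a+\rho(\pi(P))$.
\end{enumerate}
\end{prop}

\begin{lemma}\label{lem: residues}
Let $P$ be a lattice $d$-polytope and $m$ a positive integer. If a translate of $\lambda P$ meets every coset of $m\ZZ^d$ in $\ZZ^d$, then $\rho(P)\leq (\lambda+d)/m$.
\end{lemma}

\begin{proof}
Since $P$ contains a lattice $d$-simplex, $dP$ contains a parallelepiped spanned by $d$ independent lattice vectors. Hence $\RR^d=\ZZ^d+dP$. By assumption, $\ZZ^d\subseteq x+\lambda P+m\ZZ^d$, for some $x\in \RR^d$. It follows that $\RR^d=(\lambda+d)P+m\ZZ^d$.
\end{proof}

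\subsection{Relation to the regularity}
Translating $A$ does not change $X_A$, so we assume that $v_1=0$. Let $jA\subseteq L$ be the set of sums of $j$ elements of $A$. We say that $A$ is \emph{normal} if $jA=jP\cap L$, for all $j\geq 1$. The next result is a version of the known link between covering radii and diameters of Cayley graphs (see, for instance, \cite{MaSt13}).

\begin{prop}\label{prop: regularity and covering radius}
There exists a constant $c$, depending only on $A$, such that
$$
\reg S/I(X_A)\leq \lceil (q-1)\rho(P)\rceil +c,
$$
for every $q$. If $A$ is normal, we may take $c=0$. If $\ZZ^n/L$ is torsion-free, then also $\reg S/I(X_A)\geq (q-1)\rho(P)-d$.
\end{prop}

\begin{proof}
Let $m=q-1$. The function $x^v$ on $(K^*)^n$ depends only on the class of $v$ modulo $m\ZZ^n$, and distinct classes give linearly independent functions. Hence the Hilbert function of $S/I(X_A)$ in degree $j$ is the cardinality of the image of $jA$ in the finite group $L/(L\cap m\ZZ^n)$. As $S/I(X_A)$ is one-dimensional and Cohen--Macaulay, its regularity is the degree at which this function becomes constant \cite[Corollary~4.8]{Ei05}. This is the least $j$ for which $jA$ maps onto the group.
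\smallskip

\noindent
Let $j=\lceil m\rho(P)\rceil$. Then $jP\cap L$ meets every coset of $mL$ in $L$, which settles the normal case. In general, write $v\in jP\cap L$ as $\sum_i\lambda_iv_i$, with $\lambda_i\geq 0$ and $\sum_i\lambda_i=j$. The vector $v-\sum_i\lfloor \lambda_i\rfloor v_i$ belongs to a finite subset of $L$ depending only on $A$. It is therefore an integer combination of the $v_i$ with coefficients bounded, in absolute value, by an integer $b$ depending only on $A$. We deduce that
$$
\textstyle (jP\cap L)+b\sum_i v_i\subseteq (j+2bs)A,
$$
and we may take $c=2bs$. Finally, if $\ZZ^n/L$ is torsion-free, then $L\cap m\ZZ^n=mL$, and the lower bound follows from Lemma~\ref{lem: residues}.
\end{proof}

\section{Singularities}\label{sec: singularities}

\subsection{Minimal exponents and Hodge ideals}
Let $f$ be a function on a smooth complex variety and let $y$ be a zero of $f$. If $b_{f,y}(s)$ is the local Bernstein--Sato polynomial, the \emph{minimal exponent}, $\me_y(f)$, is the negative of the largest root of $b_{f,y}(s)/(s+1)$. It is $\infty$ if $df(y)\neq 0$ and is a positive rational number otherwise. It depends only on the analytic germ of the hypersurface $f=0$ at $y$.
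\smallskip

\noindent
Let $D$ be a reduced effective divisor on a smooth variety $Y$ of dimension $d$. The sheaf $\OO_Y(*D)$ underlies a mixed Hodge module. Its Hodge filtration is an increasing filtration by coherent sheaves, with $F_p=0$ for $p<0$ and
$$
F_p\OO_Y(*D)=\OO_Y((p+1)D)\otimes I_p(D),\quad \text{for } p\geq 0,
$$
where $I_p(D)\subseteq \OO_Y$ is the $p$-th \emph{Hodge ideal} of $D$ \cite{MuPo19}. Let $\G_p(D)=F_p/F_{p-1}$. The following is all that we need from this theory.

\begin{theorem}\label{thm: Saito}
With the above notation, the following hold.
\begin{enumerate}
\item \textup{(\cite[Theorem~0.8]{Sa94})} If $y$ is a singular point of $f=0$, $w$ is a new variable and $a\geq 2$, then $\me_{(y,0)}(f+w^a)=\me_y(f)+1/a$. Moreover, $\me_0(w^a)=1/a$.
\item \textup{(\cite{Sa16}, \cite[Corollary~C]{MuPo20})} The ideal $I_p(D)$ is trivial outside $D$. If $f$ is a local equation of $D$ at $y\in D$, then $I_p(D)_y=\OO_{Y,y}$ if and only if $\me_y(f)\geq p+1$.
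\item \textup{(\cite[Proposition~2.33]{Sa90})} Assume that $Y$ is projective, and consider the graded de Rham complex, placed in degrees $-d,\dots,0$,
$$
C_p(D)=\bigl[\G_{p-d}(D)\to \cdots \to \Omega_Y^{d-1}\otimes \G_{p-1}(D)\to \omega_Y\otimes \G_p(D)\bigr].
$$
Then $\mathbb{H}^i(Y,C_p(D)\otimes \mathcal{L})=0$, for all $i>0$ and all ample line bundles $\mathcal{L}$.
\end{enumerate}
\end{theorem}

\noindent
By (1), the singularity $A_j$ in $d$ variables, $w_1^2+\cdots+w_{d-1}^2+w_d^{j+1}$, has minimal exponent
\begin{equation}\label{eq: exponent of Aj}
\frac{d-1}{2}+\frac{1}{j+1}.
\end{equation}

\subsection{Uniform vanishing}
The proof of the next proposition follows the proofs of the vanishing theorems of \cite{MuPo19,Du20}. The value of the constant will be irrelevant. What matters is that it does not depend on the divisor.

\begin{prop}\label{prop: uniform vanishing}
Let $Y$ be a smooth projective variety, $H$ an ample divisor and $p\geq 0$. There exists an integer $c$ such that, for every reduced effective divisor $D$,
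$$
H^1\bigl(Y,\OO_Y((p+1)D+cH)\otimes I_p(D)\bigr)=0.
$$
\end{prop}

\begin{proof}
Say that a vector bundle $E$ on $Y$ is \emph{$p$-good} if there exists $c$ such that
$$
H^i\bigl(Y,E\otimes \G_p(D)\otimes \OO_Y(jH)\bigr)=0,
$$
for all $i>0$, all $j\geq c$ and all $D$. Since $F_p\OO_Y(*D)$ has a filtration with quotients $\G_0(D),\dots,\G_p(D)$, it suffices to show that every vector bundle is $p$-good, for every $p$. This is trivial for $p<0$. We argue by induction on $p$.
\smallskip

\noindent
Let $C=C_p(D)\otimes\OO_Y(jH)$. Its term of degree zero, $C^0$, is a subcomplex. Denoting the quotient by $C'$, we have an exact sequence
$$
\mathbb{H}^{i-1}(Y,C')\to H^i(Y,C^0)\to \mathbb{H}^i(Y,C).
$$
Let $i>0$. The last group is zero for $j\geq 1$, by Theorem~\ref{thm: Saito}(3). The first is zero if
$$
H^{i-1+r}\bigl(Y,\Omega_Y^{d-r}\otimes \G_{p-r}(D)\otimes \OO_Y(jH)\bigr)=0,\quad \text{for } r=1,\dots,d.
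$$
As $i-1+r>0$, the induction hypothesis gives this for all $j$ above a bound independent of $D$. Hence $\omega_Y$ is $p$-good.
\smallskip

\noindent
Given any vector bundle $E$, choose an exact sequence $E_{d-1}\to\cdots\to E_0\to E\to 0$ in which each $E_r$ is a finite direct sum of line bundles of the form $\omega_Y(-aH)$. The bundles $E_r$ are $p$-good. All kernels in the sequence are locally free, so the corresponding short exact sequences remain exact after tensoring with $\G_p(D)\otimes\OO_Y(jH)$. Thus, for $j$ above a bound independent of $D$, the $i$-th cohomology group of $E\otimes \G_p(D)\otimes\OO_Y(jH)$, with $i>0$, embeds in the $(i+d)$-th cohomology group of a coherent sheaf on $Y$. The latter is zero, so $E$ is $p$-good.
\end{proof}

\subsection{The covering radius and the minimal exponent}
We first prove \eqref{eq: first bound} up to rounding, and then remove the rounding by adding variables.

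\begin{prop}\label{prop: integer bound}
Let $P$ be a lattice $d$-polytope, with $d\geq 2$, let $f$ be supported in $P$ and let $y$ be an isolated singular point of $f$. If $p\geq 0$ is an integer and $\me_y(f)<p+1$, then $\rho(P)\leq p+1$.
\end{prop}

\begin{proof}
Rescaling the variables, we may assume that $y=(1,\dots,1)$. Let $Y\supseteq \TT$ be a smooth projective toric variety whose fan refines the normal fan of $P$. Each ray of the fan, with primitive generator $\nu$, gives a boundary divisor $B_\nu$, and the order of a Laurent polynomial along $B_\nu$ is the minimum of $\langle \nu,\cdot\rangle$ on its support. Fix an ample divisor $H=\sum_\nu h_\nu B_\nu$ and let $c$ be as in Proposition~\ref{prop: uniform vanishing}.
\smallskip

\noindent
For $m\geq 1$, let $f_m=f(z_1^m,\dots,z_d^m)$ and let $D_m\subseteq Y$ be the closure of the zero set of $f_m$ in $\TT$, with the reduced structure. Let $Z_m\subseteq \TT$ be the group of points whose coordinates are $m$-th roots of unity. The $m$-th power map is \'etale on $\TT$. Hence every $\zeta\in Z_m$ is an isolated singular point of $f_m$, with minimal exponent $\me_y(f)$. Since $d\geq 2$, the divisor of $f_m$ is reduced near $\zeta$, i.e., $f_m$ is a local equation of $D_m$.
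\smallskip

\noindent
By Theorem~\ref{thm: Saito}(2), the ideal $I_p(D_m)$ is non-trivial at $\zeta$ and is trivial on a punctured neighborhood of $\zeta$. So each $\zeta\in Z_m$ is an isolated point of the support of $\OO_Y/I_p(D_m)$. Let $\mathcal{L}_m=\OO_Y((p+1)D_m+cH)$. By Proposition~\ref{prop: uniform vanishing}, the first of the maps
\begin{equation}\label{eq: evaluation}
\textstyle H^0(Y,\mathcal{L}_m)\to H^0\bigl(Y,\mathcal{L}_m\otimes \OO_Y/I_p(D_m)\bigr)\to \bigoplus_{\zeta\in Z_m}\mathcal{L}_m\otimes \CC(\zeta)
\end{equation}
is surjective. So is the second, because the points $\zeta$ are isolated in the support.
\smallskip

\noindent
A global section of $\mathcal{L}_m$ is a rational function $g/f_m^{p+1}$, where $g$ is a Laurent polynomial. Since $D_m$ contains no boundary divisor, every $v$ in the support of $g$ satisfies
\begin{equation}\label{eq: support}
\langle \nu,v\rangle\geq (p+1)\ord_{B_\nu}(f_m)-ch_\nu\geq (p+1)m\min_P\,\langle \nu,\cdot\rangle-ch_\nu,
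\end{equation}
for every $\nu$. Fix a point $o$ in the interior of $P$ and choose $c'\geq 0$ such that $c'(\langle \nu,o\rangle-\min_P\langle\nu,\cdot\rangle)\geq ch_\nu$, for every $\nu$. This constant does not depend on $m$. The inner facet normals of $P$ are among the vectors $\nu$, so \eqref{eq: support} shows that $g$ is supported in
$$
Q_m=((p+1)m+c')P-c'o.
$$
As $1/f_m^{p+1}$ generates $\mathcal{L}_m$ near $Z_m$, the surjectivity of \eqref{eq: evaluation} implies that every function on $Z_m$ is the restriction of a Laurent polynomial supported in $Q_m$. The characters of $Z_m$ are linearly independent, and are indexed by $\ZZ^d/m\ZZ^d$. Hence $Q_m$ meets every coset of $m\ZZ^d$ in $\ZZ^d$. By Lemma~\ref{lem: residues},
$$
\rho(P)\leq p+1+\frac{c'+d}{m},
$$
and it remains to let $m$ tend to infinity.
\end{proof}

\begin{theorem}\label{thm: covering radius and minimal exponent}
Let $P$ be a lattice $d$-polytope, let $f$ be a Laurent polynomial supported in $P$ and let $y\in\TT$ be an isolated singular point of $f$. Then $\rho(P)\leq \me_y(f)$.
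\end{theorem}

\begin{proof}
Let $\alpha=\me_y(f)$ and suppose that $\rho(P)>\alpha$. Translating $P$ and multiplying $f$ by a monomial, we may assume that $0\in P$. Choose an integer $p$ with $p+1>\rho(P)$, and then integers $a\geq 2$ and $b\geq 1$ such that $b/a$ lies strictly between $p+1-\rho(P)$ and $p+1-\alpha$. Consider
$$
P'=P\oplus \underbrace{[0,a]\oplus\cdots\oplus[0,a]}_{b}\quad\text{and}\quad f'=f+\sum_{i=1}^b(z_{d+i}-1)^a.
$$
Then $f'$ is supported in $P'$ and has an isolated singular point at $(y,1,\dots,1)$. By Theorem~\ref{thm: Saito}(1), its minimal exponent is $\alpha+b/a<p+1$. Proposition~\ref{prop: integer bound} gives $\rho(P')\leq p+1$. But, by Proposition~\ref{prop: known properties}(1), $\rho(P')=\rho(P)+b/a>p+1$, which is a contradiction.
\end{proof}

\noindent
Together with Proposition~\ref{prop: regularity and covering radius}, this yields the following.

\begin{cor}\label{cor: regularity bound}
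Let $P=\conv(A)$, with the lattice $L$. If a complex Laurent polynomial supported in $P$ has an isolated singular point of minimal exponent $\alpha$, then, for every finite field,
$$
\reg S/I(X_A)\leq \lceil (q-1)\alpha\rceil+c,
$$
where $c$ depends only on $A$, and $c=0$ if $A$ is normal.
\end{cor}

\begin{examp}
Let $A$ be the set of incidence vectors of the edges of a cycle, $G$, of length $2\ell$, with consecutive vertices $y_1,x_1,y_2,x_2,\dots,y_\ell,x_\ell$. Then $d=2\ell-2$, and we identify $\TT$ with the set $x_1=y_1=1$. The polynomial
$$
\textstyle f=\sum_{i=1}^\ell x_i(y_i-y_{i+1})=\sum_{i=2}^\ell (x_i-1)(y_i-y_{i+1}),
$$
where $y_{\ell+1}=y_1$, is a nondegenerate quadratic form centered at $(1,\dots,1)$. Its minimal exponent is $\ell-1=\mu(G)-1$. By \cite[Theorem~6.2]{NeVPVi15}, $\reg S/I(X_A)=(q-2)(\ell-1)$. Hence the coefficient of $q$ in Corollary~\ref{cor: regularity bound} is exact.
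\end{examp}

\begin{rmk}
Theorem~\ref{thm: covering radius and minimal exponent} can also be read as a restriction on the singularities of a hypersurface with a given Newton polytope. If $P$ is $e$ times the standard simplex, it gives the known bound $\me_y(f)\geq d/e$ for isolated singularities of polynomials of degree $e$. The singular point must be isolated: for $P=\conv\set{(0,0),(2,0),(0,1)}$ we have $\rho(P)=3/2$, while $(z_1-1)^2$ has minimal exponent $1/2$.
\end{rmk}

\section{Interior points of lattice polytopes}\label{sec: interior points}

\subsection{Singularities from collinear points}
We fix general coefficients on the vertices of $P$ and use the interior monomials to make a singular point as degenerate as possible. As in the classical search for hyperflexes, the required point is a zero of a Wronskian, here on a polar curve.

\begin{theorem}\label{thm: existence}
Let $P$ be a lattice $d$-polytope, with $d\geq 2$. If a line contains $k\geq 2$ interior lattice points of $P$, then some Laurent polynomial supported in $P$ has a singular point of type $A_j$ in $\TT$, for some $j\geq k$.
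\end{theorem}

\begin{proof}
The interior lattice points on a line are consecutive. After a unimodular transformation, we may assume that $0,e_d,\dots,(k-1)e_d$ are interior to $P$. Write $u=z_d$, $\partial_i=\partial/\partial z_i$ and $\theta_i=z_i\partial_i$. Let $f_0=\sum_v b_vz^v$, where $v$ runs over the vertices of $P$. Given a face $\Phi$ of $P$, let $f_\Phi=\sum_{v\in\Phi}b_vz^v$. We choose the coefficients so that:
\begin{enumerate}
\item[(a)] each $b_v$ is a positive real number;
\item[(b)] for each face $\Phi$, the polynomials $f_\Phi,\theta_1f_\Phi,\dots,\theta_df_\Phi$ have no common zero in $\TT$;
\item[(c)] zero is a regular value of $(\theta_1f_0,\dots,\theta_{d-1}f_0)\colon \TT\to\CC^{d-1}$.
\end{enumerate}
This is possible. Indeed, at every point of $\TT$, the values of $f_\Phi$ and of $(\theta_1f_0,\dots,\theta_{d-1}f_0)$ are surjective linear functions of $(b_v)$. By generic smoothness, (b) and (c) hold on a non-empty Zariski open set of coefficients, and this set meets the positive orthant.
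\smallskip

\noindent
By (c), the equations $\partial_1f_0=\cdots=\partial_{d-1}f_0=0$ define a smooth closed curve in $\TT$, possibly empty, along which the matrix
\begin{equation}\label{eq: Jacobian}
(M\mid h),\quad\text{where}\quad M=(\partial_i\partial_jf_0)_{i,j<d}\quad\text{and}\quad h=(\partial_i\partial_df_0)_{i<d},
\end{equation}
has rank $d-1$. The origin is interior to the projection of $P$ along $e_d$. So, by (a), for each fixed $u>0$ the function $f_0$ attains a minimum on $\RR_{>0}^{d-1}$. It follows that $u$ takes infinitely many values on the curve. Let $\Gamma$ be a connected component on which $u$ is not constant, and let $\overline{\Gamma}$ be its smooth completion.
\smallskip

\noindent
Let $F$ be the restriction of $f_0$ to $\Gamma$, and let $F',F'',\dots$ be its derivatives with respect to $u$. They are rational functions on $\overline\Gamma$. By the equations of the curve, $F'$ is the restriction of $\partial_df_0$. Note that if a rational function has a pole at a point where $u$ is finite, then so does its derivative with respect to $u$.

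\begin{claim*}
The function $W=u^kF^{(k)}$ has a pole at every point of $\overline\Gamma\setminus\Gamma$ and at every point of $\Gamma$ where $du$ vanishes.
\end{claim*}

\noindent
Suppose first that $du$ vanishes at a point of $\Gamma$. The tangent line at this point is spanned by a vector $(\xi,0)$, with $M\xi=0$. Since $M$ is symmetric and the rows of \eqref{eq: Jacobian} are independent, $\langle h,\xi\rangle\neq 0$. This number is the derivative of $F'$ along $(\xi,0)$. Hence $F''=dF'/du$ has a pole at the point and, as $k\geq 2$, so does $W$.
\smallskip

\noindent
Consider now a point of $\overline\Gamma\setminus\Gamma$, with local parameter $\tau$. Write $z_i=\tau^{\ell_i}(c_i+O(\tau))$, where $c=(c_1,\dots,c_d)\in\TT$. As $\Gamma$ is closed in $\TT$, the vector $\ell=(\ell_1,\dots,\ell_d)$ is non-zero. Let $\lambda$ be the minimum of $\langle \ell,\cdot\rangle$ on $P$, and let $\Phi$ be the face where it is attained. Since $0$ and $(k-1)e_d$ are interior points,
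\begin{equation}\label{eq: domination}
\lambda<0\quad\text{and}\quad \lambda<(k-1)\ell_d.
\end{equation}
Along $\Gamma$ we have $f_0=\tau^\lambda(f_\Phi(c)+O(\tau))$ and $\theta_if_0=\tau^\lambda(\theta_if_\Phi(c)+O(\tau))$. In particular, $\theta_if_\Phi(c)=0$, for all $i<d$. Euler's relation, $\sum_i\ell_i\theta_if_\Phi=\lambda f_\Phi$, then gives
\begin{equation}\label{eq: Euler}
\ell_d\,\theta_df_\Phi(c)=\lambda f_\Phi(c).
\end{equation}
By (b), $\theta_df_\Phi(c)$ and $f_\Phi(c)$ are not both zero. There are two cases.
\smallskip

\noindent
In the first case, $\ell_d=0$, so $u$ is finite and non-zero at the point. By \eqref{eq: domination} and \eqref{eq: Euler}, $f_\Phi(c)=0$, and hence $\theta_df_\Phi(c)\neq 0$. Then $F'=u^{-1}\theta_df_0$ has order $\lambda<0$, and $W$ has a pole.
\smallskip

\noindent
In the second case, $\ell_d\neq 0$. Then \eqref{eq: Euler} forces $f_\Phi(c)\neq 0$, so $F$ has order $\lambda$. Changing the parameter, we may assume that $u=\tau^{\ell_d}$. The operator $u^k(d/du)^k$ multiplies each power of $\tau$ by a constant, and it multiplies $\tau^\lambda$ by
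$$
\sigma(\sigma-1)\cdots(\sigma-k+1),\quad\text{where } \sigma=\lambda/\ell_d.
$$
By \eqref{eq: domination}, $\sigma<0$ if $\ell_d>0$, and $\sigma>k-1$ if $\ell_d<0$. Hence this product is not zero and $W$ has order $\lambda<0$. We have proved the claim.
\smallskip

\noindent
Since $\Gamma$ is affine, $\overline\Gamma\setminus \Gamma$ is not empty. Thus $W$ is not constant and has a zero, $y$. By the claim, $y\in\Gamma$ and $u$ is a local coordinate on $\Gamma$ at $y$. In particular, $M$ is invertible at $y$, for otherwise a non-zero vector of the form $(\xi,0)$ would be tangent to $\Gamma$. By the Morse lemma with parameters, there are analytic coordinates $w_1,\dots,w_{d-1},u$ near $y$ in which
$$
f_0=w_1^2+\cdots+w_{d-1}^2+F(u).
$$
Let $g(u)$ be the Taylor polynomial of order $k-1$ of $F(u)$ at $u(y)$. As $F^{(k)}$ vanishes at $y$ but is not identically zero, $F-g$ vanishes at $y$ to a finite order $j+1\geq k+1$. The Laurent polynomial $f_0-g(z_d)$ is supported in $P$ and has a singularity of type $A_j$ at $y$.
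\end{proof}

\subsection{The conjecture of Codenotti, Santos and Schymura}

\begin{theorem}\label{thm: collinear}
Let $P$ be a lattice $d$-polytope. If a line contains $k\geq 2$ interior lattice points of $P$, then
$$
\rho(P)\leq \frac{d-1}{2}+\frac{1}{k+1}.
$$
In particular, every lattice $d$-polytope with at least two interior lattice points satisfies $\rho(P)\leq \frac d2-\frac16$. These bounds are attained for all $d$ and $k$.
\end{theorem}

\begin{proof}
If $d=1$, then $P$ is a segment of length at least $k+1$. If $d\geq 2$, the bound follows from Theorem~\ref{thm: existence}, Theorem~\ref{thm: covering radius and minimal exponent} and \eqref{eq: exponent of Aj}. The direct sum of $[0,k+1]$ and $d-1$ copies of $[-1,1]$ has exactly $k$ interior lattice points, which are collinear. By Proposition~\ref{prop: known properties}(1), it attains the bound.
\end{proof}

\noindent
When the interior points are numerous and not collinear, more is true.

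\begin{theorem}\label{thm: many points}
Let $P$ be a lattice $d$-polytope with $k$ interior lattice points, whose affine span has dimension $r\geq 2$. If $k>2\cdot 3^r$, then $\rho(P)\leq \frac{d-1}{2}$.
\end{theorem}

\begin{proof}
Given a lattice polytope $Q$, let $\gamma(Q)=\frac12\dim Q-\rho(Q)$. We must show that $\gamma(P)\geq \frac12$. If a line contains $\ell\geq 2$ interior lattice points of $Q$, then, by Theorem~\ref{thm: collinear},
\begin{equation}\label{eq: gain one}
\gamma(Q)\geq \frac12-\frac1{\ell+1}\geq\frac16.
\end{equation}
If $\dim Q\geq 2$ and $\pi$ is the projection along this line, then, by Proposition~\ref{prop: known properties}(2),
\begin{equation}\label{eq: gain two}
\gamma(Q)\geq \frac12-\frac1{\ell-1}+\gamma(\pi(Q)).
\end{equation}
The projection maps interior lattice points to interior lattice points. Note also that if more than $3^e$ interior lattice points lie in an affine subspace of dimension $e$, then two of them are congruent modulo $3$, and the segment joining them contains at least four interior lattice points.
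\smallskip

\noindent
Let $\ell$ be the largest number of collinear interior lattice points of $P$. By the last observation, $\ell\geq 4$. Let $P'$ be the projection of $P$ along a line containing $\ell$ of these points, and let $I'$ be the image of the set of interior lattice points of $P$. Then $|I'|\geq k/\ell$ and the affine span of $I'$ has dimension $r-1\geq 1$. In particular, $\gamma(P')\geq\frac16$. If $\ell\geq 7$, then \eqref{eq: gain two} gives $\gamma(P)\geq \frac13+\frac16$, as desired. Hence we may assume that $\ell\leq 6$, so that $|I'|>3^{r-1}$.
\smallskip

\noindent
Suppose that $r\geq 3$. Some line contains four interior lattice points of $P'$, and $I'$ is not contained in this line. The projection, $P''$, of $P'$ along it has at least two interior lattice points. Using \eqref{eq: gain two} twice and then \eqref{eq: gain one},
$$
\textstyle \gamma(P)\geq \frac16+\gamma(P')\geq \frac16+\frac16+\gamma(P'')\geq \frac12.
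$$
Suppose now that $r=2$. Then $I'$ is collinear and $|I'|\geq 4$. If $|I'|\geq 5$, then \eqref{eq: gain one} and \eqref{eq: gain two} give $\gamma(P)\geq\frac16+\frac13$. If $|I'|=4$, then $k\geq 19$ forces $\ell\geq 5$, and we get $\gamma(P)\geq \frac14+\frac3{10}>\frac12$.
\end{proof}

\begin{cor}\label{cor: conjecture}
Let $P$ be a lattice $d$-polytope with $k\geq 2$ interior lattice points. If $k=2$, if these points are collinear, or if $k>2\cdot 3^d$, then \eqref{eq: conjecture} holds. Hence, up to unimodular equivalence, \eqref{eq: conjecture} holds for all but finitely many lattice $d$-polytopes with $k\geq 2$.
\end{cor}

\begin{proof}
The first assertion follows from Theorems~\ref{thm: collinear} and \ref{thm: many points}. By \cite{LaZi91}, for fixed $d$ and $k\geq 1$, there are finitely many lattice $d$-polytopes with $k$ interior lattice points, up to unimodular equivalence.
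\end{proof}

\noindent
Going back to the vanishing ideals, Proposition~\ref{prop: regularity and covering radius} gives the following.

\begin{cor}\label{cor: regularity and interior points}
If $P=\conv(A)$, with the lattice $L$, satisfies the assumptions of Theorem~\ref{thm: collinear} or one of the three conditions of Corollary~\ref{cor: conjecture}, then
$$
\reg S/I(X_A)\leq \left\lceil (q-1)\left(\frac{d-1}{2}+\frac1{k+1}\right)\right\rceil+c,
$$
where $c$ does not depend on $q$, and $c=0$ if $A$ is normal. For no $d$ and $k$ can the coefficient of $q$ be lowered.
\end{cor}

\noindent
For the last assertion, let $A$ be the set of lattice points of the direct sum in the proof of Theorem~\ref{thm: collinear}. Then $L=\ZZ^d$ and the lower bound of Proposition~\ref{prop: regularity and covering radius} applies.

\subsection{The case of equality}
Let $T_l=\conv\set{e_1,\dots,e_l,-e_1-\cdots-e_l}$. This simplex has normalized volume $l+1$ and, by \cite{GMSc17}, covering radius $l/2$. For $k\geq 2$, it is conjectured in \cite[Conjecture~D]{CoSaSc22} that equality in \eqref{eq: conjecture} holds only for polytopes obtained, by direct sums and translations, from $[0,k+1]$ and the simplices $T_l$. The next example shows that there are others.

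\begin{examp}\label{examp: equality}
Let $Q\subseteq \RR^4$ be the simplex with vertices $w_i=e_i$, for $i=1,\dots,4$, and $w_0=-2e_1-e_2-e_3-e_4$. The linear relations among $w_0,\dots,w_4$ are the multiples of $a=(1,2,1,1,1)$, and $Q$ has normalized volume $6$. The barycentric coordinates of a lattice point are congruent to $ja/6$ modulo $\ZZ^5$, for some $j\in\set{1,\dots,6}$. They can be positive only if $j=1$, as their sum is $1$. Hence the origin is the only interior lattice point of $Q$.
\smallskip

\noindent
Let $x=\frac16(5w_0+4w_2+2w_3+w_4)$. If a point of $x+\ZZ^4$ is written as $\sum_i\lambda_iw_i$, then $(\lambda_0,\dots,\lambda_4)$ is congruent to $\frac16(5,0,4,2,1)+ta$ modulo $\ZZ^5$, for some $t\in\RR$. If all $\lambda_i\geq 0$, then, denoting fractional parts by braces,
$$
\textstyle \sum_i\lambda_i\geq \{t+\frac56\}+\{2t\}+\{t+\frac46\}+\{t+\frac26\}+\{t+\frac16\}=2+\{6t\}.
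$$
The equality holds because both sides have slope $6$, drop by $1$ exactly at the multiples of $\frac16$, and take the value $2$ at $t=0$. We deduce that $\rho(Q)\geq 2$.
\smallskip

\noindent
Let $k\geq 2$ and $P=Q\oplus[0,k+1]$. The interior lattice points of $P$ are $e_5,\dots,ke_5$. By Proposition~\ref{prop: known properties}(1) and Theorem~\ref{thm: collinear}, $\rho(P)=2+\frac1{k+1}$, so equality holds in \eqref{eq: conjecture}. The normalized volume is multiplicative on direct sums, and so that of $P$ is $6(k+1)$. On the other hand, a five-dimensional polytope of the conjectured form with the same covering radius involves exactly one copy of $[0,k+1]$, and simplices $T_l$ whose dimensions add up to $4$. Its normalized volume is then $k+1$ times one of $5$, $8$, $9$, $12$ or $16$. Hence $P$ is not of this form.
\end{examp}

\end{document}
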